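# A short proof of the strong law for branching Brownian motion among mild obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Öz proved a quenched strong law of large numbers for the total mass of branching Brownian motion among mild Poissonian obstacles. We prove its difficult half, the lower bound, in three short steps: a first-moment estimate for a round trip to a clearing, Chebyshev's inequality, and Lévy's zero–one law. No large-deviation theorem for the branching process is used, and zero branching inside the obstacles needs no special treatment. One appendix proves the first-moment upper bound that earlier proofs quote from Sznitman. A second, independent appendix gives a short proof of Öz's expanding-ball theorem in its sharp form.

## 1. Introduction

### The theorem

Let $\omega$ be a Poisson point process on $\mathbb R^d$, $d\ge1$, with intensity $\nu>0$ and law $\mathbb P$. Fix $a>0$ and $0\le\beta_1<\beta$, and put
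$$K=\bigcup_{x\in\omega}\overline B(x,a),\qquad b=\beta_1\mathbf 1_K+\beta\mathbf 1_{K^c}.$$
Under $P_x^\omega$, one particle starts at $x$. Particles move as independent Brownian motions, and a particle at $y$ splits in two at rate $b(y)$. Let $Z_t(A)$ be the number of particles in $A$ at time $t$, and let $N_t=Z_t(\mathbb R^d)$.

Let $v_d$ be the volume of the unit ball and $\lambda_d$ the principal Dirichlet eigenvalue of $-\frac12\Delta$ on it. Set
$$R_0=\Big(\frac{d}{\nu v_d}\Big)^{1/d},\qquad c=\frac{\lambda_d}{R_0^2},\qquad \psi(t)=\frac{t}{(\log t)^{2/d}}.$$

**Theorem 1** (Öz [6, Theorem 1]). *For $\mathbb P$-almost every $\omega$,*
$$\lim_{t\to\infty}(\log t)^{2/d}\Big(\frac{\log N_t}{t}-\beta\Big)=-c\qquad P_0^\omega\text{-a.s.}$$

Equivalently, $\log N_t=\beta t-(c+o(1))\psi(t)$.

### Previous work

Engländer [3] introduced the model. He deduced the asymptotics of $E_0^\omega N_t$ from Sznitman's theorem on Brownian survival among soft obstacles [9, Theorem 4.5.1], and proved Theorem 1 with convergence in probability when $\beta_1>0$. Öz [6] obtained almost sure convergence and included $\beta_1=0$. His is the only proof of Theorem 1 that I know of. In [7] he adapted the method to obtain a weak law under soft killing.

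In [3] and [6] the upper bound follows from Markov's inequality, and the work lies in the lower bound. The proof of the lower bound in [6] uses:

1. the simultaneous existence of clearings in polynomially many boxes;
2. a quenched bound on the probability that Brownian motion misses all large clearings;
3. a large-deviation theorem for the mass in an expanding ball, which rests on an estimate from [3] for the splitting time of two sampled particles;
4. a bootstrap over three time intervals, with control of the spatial spread;
5. a Borel–Cantelli argument along a sequence fitted to the resulting error bound.

The theorem in item 3 was later sharpened by Öz and Aydoğan [8].

### What is new

The contribution is the proof of the lower bound in Section 2, which dispenses with all five items. It makes two changes.

* **We count only particles that return to the unit ball at the times $k^p$, for a large fixed $p$.** The counted particles then always restart from the same place, so one clearing per time block suffices. Each block is short compared with the time already elapsed, so a crude variance bound suffices.
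* **We prove the growth rate only with positive probability.** Stationarity of the environment raises this probability to one. We therefore never estimate how long the population takes to start growing, which is the main difficulty in [6] when $\beta_1=0$.

The proof gives Theorem 1 in full and extends to general offspring laws (see the remark in Section 3). It does not give the explicit bound on lower-deviation probabilities that [6] obtains as an intermediate step.

The individual devices are classical. Travelling to a clearing and staying there is Sznitman's strategy [9]. Embedded branching processes are a standard tool in random media; see, for example, [1].

### Standard facts

Write $X$ for Brownian motion, $\mathbf P_x$ and $\mathbf E_x$ for its law and expectation, and $\sigma_R$ for its exit time from $B(0,R)$. Let $(\mathcal F_t)$ be the filtration of the branching process, including its genealogy. We use the following three facts.

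**(F1)** The many-to-one formula: $E_x^\omega Z_t(A)=\mathbf E_x\big[\exp\big(\int_0^t b(X_u)\,du\big);\,X_t\in A\big]$.

**(F2)** $N_t$ is nondecreasing and is dominated by a Yule process of rate $\beta$. The size of that process at time $t$ is geometric with parameter $e^{-\beta t}$, so $E_x^\omega N_t^2\le2e^{2\beta t}$.

**(F3)** $\mathbf P_0(\sigma_R>t)\ge e^{-\lambda_dt/R^2}$. Indeed, the right side equals $\mathbf E_0[\varphi(X_t);\sigma_R>t]$, where $\varphi$ is the principal eigenfunction of $B(0,R)$, normalized by $\varphi(0)=\max\varphi=1$.

## 2. The lower bound

Let $U=B(0,1)$. For integers $n\ge1$ put
$$m(n)=\inf_{x\in U}E_x^\omega Z_n(U),$$
which is positive by (F1). Fix $c'>c$ and let
$$G=\Big\{\liminf_{t\to\infty}\frac{\log N_t-\beta t}{\psi(t)}\ge-c'\Big\}.$$
It suffices to prove that $P_0^\omega(G)=1$ for almost every $\omega$, and then let $c'\downarrow c$ along a sequence.

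### Step 1. A round trip

*For almost every $\omega$,*
$$\log m(n)\ge\beta n-(c+o(1))\psi(n).\tag{1}$$

*Proof.* Fix $\theta\in(0,1)$, and put $R=\theta R_0(\log n)^{1/d}$ and $\ell=n/(\log n)^3$. The ball $B(0,\ell)$ contains $n^{d-o(1)}$ disjoint balls of radius $R+1+a$. Independently, each is free of Poisson points with probability
$$e^{-\nu v_d(R+1+a)^d}=n^{-d\theta^d-o(1)}.$$
The probability that none is free is at most $\exp(-n^{d(1-\theta^d)-o(1)})$, which is summable. So almost surely, for all large $n$, there is a point $z$ with $|z|\le\ell$ and $B(z,R+1)\cap K=\emptyset$.

Ask a Brownian motion started at $x\in U$ to do three things:

* be in $B(z,1)$ at time $\ell$;
* stay within distance $R$ of $X_\ell$ during $[\ell,n-\ell]$;
* be in $U$ at time $n$.

For large $n$, the first and third requirements involve displacements of at most $2\ell$ in time $\ell$. Each therefore has conditional probability at least $v_d(2\pi\ell)^{-d/2}e^{-2\ell}\ge e^{-3\ell}$. The second has conditional probability at least $e^{-\lambda_dn/R^2}$, by (F3).

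On such a path $b(X_u)=\beta$ throughout $[\ell,n-\ell]$. Since $b\ge0$, (F1) gives
$$\log m(n)\ge\beta(n-2\ell)-6\ell-\theta^{-2}c\,\psi(n).$$
Now $\ell=o(\psi(n))$. Let $\theta\uparrow1$ along a sequence. ∎

### Step 2. Growth with positive probability

*If $\omega$ satisfies (1), then $P_0^\omega(G)>0$.*

*Proof.* Choose an integer $p\ge2$ with $c\,(p/(p-1))^{2/d}\le c'$. Put
$$t_k=k^p,\qquad \Delta_k=t_k-t_{k-1},\qquad m_k=m(\Delta_k),\qquad y_k=\prod_{j=1}^k\frac{m_j}{2}.$$
Since $\Delta_j\sim pj^{p-1}$, we have
$$\sum_{j=2}^k\psi(\Delta_j)\sim\frac{k^p}{((p-1)\log k)^{2/d}}=\Big(\frac p{p-1}\Big)^{2/d}\psi(t_k).$$
Also $k=o(\psi(t_k))$, so (1) gives
$$\log y_k\ge\beta t_k-(c'+o(1))\psi(t_k).\tag{2}$$

Let $H_k=\{Z_{t_k}(U)\ge y_k\}$. Condition on $\mathcal F_{t_{k-1}}$ and suppose that $H_{k-1}$ holds, so that $U$ contains $J\ge y_{k-1}$ particles. For each of them, count its descendants in $U$ at time $t_k$. These $J$ counts are independent. Their means are at least $m_k$, and by (F2) their variances are at most $2e^{2\beta\Delta_k}$. Since $y_k\le Jm_k/2$, Chebyshev's inequality gives, on $H_{k-1}$,
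$$P_0^\omega(H_k^c\mid\mathcal F_{t_{k-1}})\le\frac{2Je^{2\beta\Delta_k}}{(Jm_k/2)^2}\le\frac{8e^{2\beta\Delta_k}}{m_k^2\,y_{k-1}}=:\varepsilon_k.$$
We have $\Delta_k=o(t_k)$, and $m_k\ge1$ for large $k$. Thus (2) yields $\varepsilon_k\le e^{-(\beta-o(1))t_k}$. Choose $k_0\ge 1$ with $\sum_{k>k_0}\varepsilon_k\le\frac12$.

By the branching property, $E_0^\omega Z_{t_{k_0}}(U)\ge m_1\cdots m_{k_0}>y_{k_0}$, so $H_{k_0}$ has positive probability. Therefore
$$P_0^\omega\Big(\bigcap_{k\ge k_0}H_k\Big)\ge P_0^\omega(H_{k_0})\prod_{k>k_0}(1-\varepsilon_k)>0.$$
On this intersection, $N_t\ge y_k$ whenever $k\ge k_0$ and $t_k\le t<t_{k+1}$. For such $t$ we have $\psi(t_k)\sim\psi(t)$ and $t-t_k=O(t^{1-1/p})=o(\psi(t))$. Hence (2) shows that $G$ holds. ∎

### Step 3. From positive probability to probability one

Let $h(\omega)=P_0^\omega(G)$. By Steps 1 and 2, $h>0$ almost surely.

Let $\xi$ be the path of the line of descent that always follows the first child. Under every $P_0^\omega$ it is a standard Brownian motion. So under the joint law $Q=\mathbb P(d\omega)P_0^\omega$ it is independent of $\omega$. By stationarity, the translated configuration $\omega-\xi_n$ has law $\mathbb P$ for every $n$.

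The condition defining $G$ is unaffected by a fixed shift of time. Thus $G$ holds as soon as it holds for the subtree of the particle followed at time $n$, and
$$P_0^\omega(G\mid\mathcal F_n)\ge P_{\xi_n}^\omega(G)=h(\omega-\xi_n).$$
By Lévy's zero–one law, the left side tends to $0$ almost surely on $G^c$. For every $\delta>0$, Fatou's lemma then gives
$$Q(G^c)\le\liminf_{n\to\infty}Q\big(h(\omega-\xi_n)\le\delta\big)=\mathbb P(h\le\delta).$$
Letting $\delta\downarrow0$ gives $Q(G^c)=0$. This proves the lower bound. ∎

## 3. The upper bound

For almost every $\omega$,
$$\log E_0^\omega N_n\le\beta n-(c+o(1))\psi(n).\tag{3}$$
This is the single-particle estimate that both [3] and [6] take from Sznitman; see [3, Claim 3]. Appendix A proves it directly.

By Markov's inequality and Borel–Cantelli, $P_0^\omega$-almost surely $N_n\le n^2E_0^\omega N_n$ for all large $n$. Since $N_t\le N_{\lceil t\rceil}$, we get $\log N_t\le\beta t-(c+o(1))\psi(t)$. This completes the proof of Theorem 1. ∎

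**Remark (general offspring laws).** Allow one offspring law on $K$ and another on $K^c$, both supported on $\{1,2,\dots\}$ and of finite variance. Now let $\beta_1<\beta$ denote the two net growth rates, that is, the branching rate times (mean offspring number $-\,1$). Then (F1) is unchanged, and $N_t$ is still nondecreasing.

The generator applied to $N^2$ is at most $CN^2$, so Gronwall's inequality gives $E_x^\omega N_t^2\le e^{Ct}$. This can replace the bound in (F2), since Step 2 only needs the variances to be at most $e^{o(t_k)}$. Nothing else changes, so Theorem 1 holds for this model. This answers the question in [6, Section 3.2] for finite-variance laws without deaths.

## Appendix A. A direct proof of (3)

A reader willing to quote (3), as the earlier proofs do, can skip this appendix. Reduction to the Faber–Krahn inequality by coarse graining goes back to [2, 9]. For the passage from eigenvalues to survival probabilities compare [4], and for localization by a partition of unity compare [5].

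We use the Faber–Krahn inequality in the following form: if $g$ is Lipschitz and compactly supported, and $|\{g\ne0\}|\le v_dR^d$, then $\frac12\|\nabla g\|^2\ge\lambda_dR^{-2}\|g\|^2$. All norms are $L^2$ norms.

Put $V=(\beta-\beta_1)\mathbf 1_K$, $D_n=(-n,n)^d$, $L=(\log n)^{1/d}$, and
$$\mathcal E(f)=\int\big(\tfrac12|\nabla f|^2+Vf^2\big),\qquad \Lambda_n=\inf\{\mathcal E(f):f\in C_c^\infty(D_n),\ \|f\|=1\}.$$
By (F1),
$$e^{-\beta n}E_0^\omega N_n=\mathbf E_0\,e^{-\int_0^nV(X_u)du}\le2d\,e^{-n/2}+(2n)^{d/2}e^{-(n-1)\Lambda_n}.$$
The first term bounds the probability of leaving $D_n$ by time $n$. For the remaining paths, apply the Markov property at time 1 and Cauchy–Schwarz. The density of $X_1$ has norm at most 1, and the Dirichlet Feynman–Kac semigroup on $D_n$ has norm $e^{-(n-1)\Lambda_n}$ at time $n-1$.

It therefore suffices to prove that $\liminf L^2\Lambda_n\ge c$ almost surely. Since $\Lambda_n$ is nonincreasing, we may restrict $n$ to powers of 2.

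Fix $\varepsilon\in(0,1)$ and $M\ge1$. Then fix $s\ge2a$ with $(2M/s)^d\le\varepsilon/2$. Tile $\mathbb R^d$ by cubic *cells* of side $s$. A cell is *empty* if it contains no Poisson point, and *occupied* otherwise. A *window* is a cube $z+(-ML,ML)^d$ that meets $D_n$.

**(a) Empty cells have limited volume.** Let $w=(1+\varepsilon)(d/\nu)\log n$. Every window lies in one of $O(n^d)$ blocks of $(\lceil2ML/s\rceil+1)^d$ cells. Take a union bound over blocks and over subsets of their cells. The probability that the empty cells of some block have total volume at least $w$ is at most
$$O(n^d)\,2^{(\lceil2ML/s\rceil+1)^d}e^{-\nu w}\le n^{-\varepsilon/2}$$
for large $n$. This is summable over powers of 2. So almost surely, for all large such $n$, empty cells cover volume at most $w$ in every window.

**(b) Occupied cells carry little mass.** Let $I$ be an occupied cell, so that $|I\cap K|\ge2^{-d}v_da^d$. Let $\bar f$ be the mean of $f$ on $I$. Poincaré's inequality and the triangle inequality give
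$$\|f-\bar f\|_{L^2(I)}\le s\|\nabla f\|_{L^2(I)},\qquad |I\cap K|^{1/2}|\bar f|\le\|f\|_{L^2(I\cap K)}+\|f-\bar f\|_{L^2(I)}.$$
Hence $\int_If^2\le C\int_I(\frac12|\nabla f|^2+Vf^2)$, with $C=C(d,a,s,\beta-\beta_1)$. Summing, the integral of $f^2$ over all occupied cells is at most $C\mathcal E(f)$.

**(c) Faber–Krahn in a window.** Put $c_\varepsilon=c(1-\varepsilon)^2(1+2\varepsilon)^{-2/d}$. We claim that for large $n$, every smooth $f$ supported in a window $W$ satisfies
$$\mathcal E(f)\ge c_\varepsilon L^{-2}\|f\|^2.\tag{4}$$
We may assume that $\|f\|=1$ and $\mathcal E(f)\le cL^{-2}$. Let $\eta=\varepsilon|W|^{-1/2}$ and $g=(|f|-\eta)_+$, so that $\|g\|\ge1-\varepsilon$.

By (b), the part of $\{g>0\}$ in occupied cells has volume at most $\eta^{-2}CcL^{-2}=O(L^{d-2})=o(\log n)$. Together with (a), this gives, for large $n$,
$$|\{g>0\}|\le(1+2\varepsilon)(d/\nu)\log n=(1+2\varepsilon)\,v_d(R_0L)^d.$$
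Since $\mathcal E(f)\ge\frac12\|\nabla g\|^2$, Faber–Krahn yields (4).

**(d) Averaging over windows.** Fix $\chi\in C_c^\infty((-1,1)^d)$ with $\|\chi\|=1$, and put $\chi_z(x)=(ML)^{-d/2}\chi((x-z)/(ML))$. Then $\int\chi_z^2\,dz=1$ and $\int\chi_z\nabla\chi_z\,dz=0$. For $f\in C_c^\infty(D_n)$ with $\|f\|=1$, expand $|\nabla(\chi_zf)|^2$ and use (4):
$$\mathcal E(f)+\frac{\|\nabla\chi\|^2}{2M^2L^2}=\int\mathcal E(\chi_zf)\,dz\ge\frac{c_\varepsilon}{L^2}.$$
Thus $\liminf L^2\Lambda_n\ge c_\varepsilon-\|\nabla\chi\|^2/(2M^2)$ almost surely. Let $\varepsilon\to0$ and $M\to\infty$ along sequences. ∎

## Appendix B. The expanding ball

The second main result of [6] is not needed above, but it too has a short proof.

Consider binary branching Brownian motion with constant rate $\beta$, started at the origin. Let $r=r(t)\to\infty$ with $r=o(t)$. Let $n_t$ count the particles at time $t$ whose ancestral lines stayed in $B(0,r)$ during $[0,t]$, and let $p_t=\mathbf P_0(\sigma_r\ge t)$.

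**Theorem 2.** *For $\kappa>0$, the event $A_t=\{n_t<e^{-\kappa r}p_te^{\beta t}\}$ satisfies*
$$\lim_{t\to\infty}\frac1r\log P(A_t)=-\min(\kappa,\sqrt{2\beta}).$$

This contains [6, Theorem 2]. The sharp constant for all $\kappa$ is due to Öz and Aydoğan [8]. The two lower-bound strategies below come from [6], and the idea of waiting for polynomially many particles appears in [8].

*Proof.* We use two standard Brownian estimates:
$$p_t\le C_de^{-\lambda_dt/r^2},\qquad \mathbf E_0e^{-\beta\sigma_R}=e^{-(\sqrt{2\beta}+o(1))R}\quad(R\to\infty).\tag{5}$$
The first follows from scaling and the semigroup bound on the unit ball. For the second, optional stopping and rotational invariance show that $1/\mathbf E_0e^{-\beta\sigma_R}$ is the average of $e^{\sqrt{2\beta}\,x_1}$ over the sphere $|x|=R$. Note also that the family tree is now independent of the motion.

*Lower bound.* If the first particle exits the ball before it splits and before time $t$, then $n_t=0$. Hence
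$$P(A_t)\ge\mathbf E_0e^{-\beta\sigma_r}-e^{-\beta t}=e^{-(\sqrt{2\beta}+o(1))r}.$$
Next, define $S$ by $e^{-\beta S}=e^{-\kappa r}/2$, so that $S<t$ for large $t$. Given no split before $S$, the mean of $n_t$ is $p_te^{\beta(t-S)}$, which is half the threshold in $A_t$. Markov's inequality gives $P(A_t)\ge e^{-\beta S}/2=e^{-\kappa r}/4$.

*Upper bound.* Fix $\theta\in(0,1)$, and take $t$ so large that $\rho:=\beta-\lambda_d/r^2\ge\beta/2$. Let $\varphi$ be the eigenfunction of $B(0,r)$ from (F3). By scaling, $\varphi\ge\delta$ on $B(0,\theta r)$, where $\delta=\delta(\theta,d)>0$.

Let $W_s$ be $e^{-\rho s}$ times the sum of $\varphi$ over the particles at time $s$ whose lines have stayed in $B(0,r)$. Put $T_sf(x)=e^{\beta s}\mathbf E_x[f(X_s);\sigma_r>s]$, so that $T_s\varphi=e^{\rho s}\varphi$. The first and second moment formulas, with $\varphi^2\le\varphi\le1$, give $E_xW_s=\varphi(x)$ and
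$$E_xW_s^2=e^{-2\rho s}\Big(T_s(\varphi^2)+2\beta\int_0^sT_u\big((T_{s-u}\varphi)^2\big)\,du\Big)(x)\le1+\frac{2\beta}\rho\le5.$$
By the Paley–Zygmund inequality, $P_x(W_s\ge\delta/2)\ge\delta^2/20$ for all $s\ge0$ and $x\in B(0,\theta r)$. On that event there are at least $\frac\delta2e^{\rho s}$ confined particles at time $s$.

Let $J=\lceil r^2\rceil$, and let $\tau$ be the first time there are $J$ particles. The geometric law gives $P(\tau\ge u)\le Je^{-\beta u}$. Define $S'$ by $\frac\delta2e^{-\beta S'}=C_de^{-\kappa r}$, so that $0<S'<t$ for large $t$. If $\tau\le S'$, then (5) gives
$$\tfrac\delta2e^{\rho(t-\tau)}\ge e^{-\kappa r}p_te^{\beta t}.$$
So $A_t$ can occur only in one of three ways.

* We have $\tau>S'$. This has probability at most $Je^{-\beta S'}$.
* One of the $J$ ancestral lines leaves $B(0,\theta r)$ by time $\tau$. Given the tree, each line is Brownian, so this has probability at most $J^2\,\mathbf E_0e^{-\beta\sigma_{\theta r}}$.
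* Neither of these happens, but each of the $J$ particles has fewer than $\frac\delta2e^{\rho(t-\tau)}$ confined descendants at time $t$. By the branching property at $\tau$, this has probability at most $(1-\delta^2/20)^J$.

Adding these bounds and using (5),
$$\limsup_{t\to\infty}\frac1r\log P(A_t)\le-\min(\kappa,\theta\sqrt{2\beta}).$$
Let $\theta\uparrow1$. ∎
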